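\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\lb}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Oscillatory orbits in the RP4BP]{Oscillatory orbits in the Restricted Planar 4 Body Problem: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37N05; Secondary 70F07, 70F10}

\begin{document}

\begin{abstract}
In the restricted planar four body problem, a particle of zero mass is attracted by three primaries which follow a solution of the three body problem. Seara and Zhang proved that the particle has forward oscillatory orbits when the primaries move on certain periodic orbits of comet type.

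We give a short, self-contained proof which uses no transversality theorem, $\lb$-lemma or KAM theory. It includes the circular restricted three body problem for every mass ratio, and the orbits it produces are oscillatory in both directions of time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

Three bodies, the Sun, Jupiter and the Planet, have masses $m_S=1-\mu$, $m_J=\mu$ and $m_P=\dt$, and follow a solution of the planar Three Body Problem (3BP). The {\it Restricted Planar Four Body Problem} (RP4BP) concerns a fourth body, the Asteroid, which is attracted by these {\it primaries} and does not act on them. We fix $\mu\in(0,1/2]$, identify the plane with $\CC$, and put the center of mass at the origin. If $x_S(t),x_J(t),x_P(t)$ are the positions of the primaries, the position $x$ and the energy $H$ of the Asteroid satisfy
\begin{equation}\label{4bp}
\ddot x=\nabla V,\qquad H=\frac12|\dot x|^2-V,\qquad V(x,t)=\sum_{j=S,J,P}\frac{m_j}{|x-x_j(t)|}.
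\end{equation}
The primaries will move on a periodic orbit of {\it comet type}: the Sun and Jupiter form a nearly circular binary, and the Planet surrounds them on a large, nearly circular orbit. For $\dt=0$, system \eqref{4bp} is then the {\it Restricted Planar Circular Three Body Problem} (RPC3BP).

An orbit is {\it oscillatory} as $t\to\pm\infty$ if
\[
\limsup_{t\to\pm\infty}|x(t)|=+\infty,\qquad \liminf_{t\to\pm\infty}|x(t)|<+\infty .
\]
Seara and Zhang \cite{SZ} found forward oscillatory orbits of \eqref{4bp} for all small $\dt$. Our aim is to prove their theorem directly from the equations of motion.

\subsection{Oscillatory orbits in the 3BP}\label{s1s1}
These orbits appear in Chazy's classification of final motions \cite{Cha}. The first examples are due to Sitnikov \cite{S}, and Alekseev \cite{A} and Moser \cite{Mo} explained them by symbolic dynamics. For the RPC3BP they were obtained by Llibre and Sim\'o \cite{LS} for small $\mu$. Guardia, Mart\'in and Seara \cite{GMS} reached every $\mu$ through an asymptotic formula for the exponentially small splitting of the invariant manifolds of infinity. Topological and variational constructions in restricted problems are given in \cite{CGMSZ,PT}, and the planar problem with three positive masses is treated in \cite{GMPS}.

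\subsection{The drift of the angular momentum}\label{s1s2}
When the primaries do not rotate rigidly, the Jacobi constant is lost. The angular momentum, and with it the distance of closest approach, may then drift over infinitely many passages. For the elliptic restricted problem with small eccentricity, the drift was excluded in \cite{GMSS} by invariant curves of a scattering map, whose orbits are shadowed with the help of a parabolic $\lb$-lemma. Hu and Wu \cite{HW} have recently treated all eccentricities, in both directions of time, using a new splitting formula and a hyperbolic periodic scattering chain.

The proof in \cite{SZ}, which is the only one known to us for the present problem, follows \cite{GMSS}. It relies on the transversality theorem of \cite{GMS}, the invariant manifold theorem and $\lb$-lemma of \cite{GMSS}, the symplectic properties of the scattering map \cite{DKRS}, and the twist theorem. We use none of these results.

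\subsection{Main result}\label{s1s3}

\begin{thm}\label{main}
Let $\mu\in(0,1/2]$. For every sufficiently large integer $q$ there is $\dt_0>0$ such that the following holds for all $\dt\in[0,\dt_0]$.
\begin{itemize}
\item The 3BP of the primaries has a periodic orbit of comet type with period $T_\dt=2\pi q$.
\item With the primaries on this orbit, system \eqref{4bp} has a collision-free solution which is oscillatory both as $t\to+\infty$ and as $t\to-\infty$.
\end{itemize}
\end{thm}

This contains \cite[Theorem 1.1]{SZ}, where $T_\dt=2\pi q(1+\cO(\sqrt\dt))$ and the orbits are oscillatory in one direction of time.

\subsection{Scheme of the proof}\label{s1s4}
The Asteroid will make nearly parabolic passages outside the orbit of the Planet. Consider an arc of initial conditions which contains both returning and escaping orbits. Near the boundary between the two kinds the return time is unbounded, so we can choose when the next passage occurs. This one choice sets two phases.

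(I). The {\it fast} phase, that of the binary, decides whether the next passage ends in return or in escape. Here we only need to know that the incoming and outgoing parabolic orbits of the RPC3BP do not all coincide. If they did, they would also coincide for complex initial data. We exclude this at a single complex point, by dominated convergence.

(II). The {\it slow} phase, that of the Planet, decides whether the passage raises or lowers the Jacobi function. We always push this function back towards its initial value, so it cannot drift.

The fast phase makes a full turn while the slow one hardly moves. Hence the arc contains a smaller arc on which the process can be repeated, and nested intervals finish the proof.

Several of these ideas have a history. The use of unbounded return times and nested sets goes back to \cite{S,A,Mo}. Detecting a splitting near the complex singularity of the separatrix is Lazutkin's idea \cite{La}. It is carried out quantitatively for restricted problems in \cite{GMS,HW}, and \cite{HW} also measures the splitting by the energies of two complex parabolic half-orbits. Choosing among passages to control a slow variable is familiar from Arnold diffusion \cite{GT,DKRS}, where it serves to create a drift.

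\subsection{Organization of the article}\label{s1s5}
Section \ref{s2} constructs the orbit of the primaries. Section \ref{s3s1} describes one passage of the Asteroid, Sections \ref{s3s2} and \ref{s3s3} establish (I) and (II), and Section \ref{s3s4} combines them.

Throughout, we write
\[
\eps=q^{-1/3},\qquad F(z)=z/|z|^3,
\]
and assume that $q$ is large and $0\le\dt\le\eps^6$. The constants denoted by $C$, or implied by $\cO$ and $\asymp$, do not depend on $q$ or $\dt$. A dot between vectors is the Euclidean scalar product.

\section{Periodic orbits for the 3BP}\label{s2}

\subsection{Jacobi coordinates}
Let $Q_1=x_J-x_S$ and $Q_2=x_P-(1-\mu)x_S-\mu x_J$. Then
\begin{equation}\label{positions}
x_P=\frac{Q_2}{1+\dt},\qquad x_S=-\mu Q_1-\dt x_P,\qquad x_J=(1-\mu)Q_1-\dt x_P,
\end{equation}
and Newton's equations become
\begin{equation}\label{3bp}
\begin{aligned}
\ddot Q_1&=-F(Q_1)+\dt\big[F(Q_2-(1-\mu)Q_1)-F(Q_2+\mu Q_1)\big],\\
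\ddot Q_2&=-(1+\dt)\big[\mu F(Q_2-(1-\mu)Q_1)+(1-\mu)F(Q_2+\mu Q_1)\big].
\end{aligned}
\end{equation}
The first item of Theorem \ref{main} is contained in the next statement.

\begin{thm}\label{periodic}
System \eqref{3bp} has a solution of period $2\pi q$ of the form
\[
Q_1=e^{it}(1+a(t)),\qquad Q_2=\eps^{-2}e^{it/q}(1+b(t)),
\]
with $\|a\|_{C^1}\le\dt$, $\|b\|_{C^1}=\cO(\eps^4)$ and $Q_k(-t)=\overline{Q_k(t)}$ for $k=1,2$.
\end{thm}

\subsection{Continuation of the circular orbits}
The argument is a version of the classical continuation of symmetric periodic orbits; compare \cite{H,MHO}.

\begin{proof}[Proof of Theorem \ref{periodic}]
Put $\omega=1-1/q$. We look for $a,b$ among the functions of period $2\pi/\omega$ which satisfy $f(-t)=\overline{f(t)}$, that is, which have real Fourier coefficients. Since $2\pi q=(q-1)\,2\pi/\omega$, this gives the required period and symmetry. Define
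\[
\cL_nf=\ddot f+2in\dot f-\tfrac32n^2(f+\bar f),\qquad N(f)=F(1+f)-1+\tfrac12f+\tfrac32\bar f,
\]
so that $N$ vanishes to second order at $0$. Let $\xi=\eps^2e^{i\omega t}(1+a)$, $F_-=F(1+b-(1-\mu)\xi)$ and $F_+=F(1+b+\mu\xi)$. Then \eqref{3bp} reads $\cL_1a=f_1$, $q^2\cL_{1/q}b=f_2$, where
\begin{align*}
f_1&=-N(a)+\dt\eps^4e^{-i\omega t}(F_--F_+),\\
f_2&=-N(b)+F(1+b)-(1+\dt)\big(\mu F_-+(1-\mu)F_+\big).
\end{align*}
Both $f_1$ and $f_2$ have the same period and symmetry as $a$ and $b$.

The operator $\cL_n$ multiplies the mean by $-3n^2$. On the Fourier coefficients of indices $\pm k$, $k\ge1$, it acts by the matrix
\[
-\begin{pmatrix}\nu^2+2n\nu+\frac32n^2&\frac32n^2\\[2pt] \frac32n^2&\nu^2-2n\nu+\frac32n^2\end{pmatrix},\qquad \nu=k\omega,
\]
whose determinant is $\nu^2(\nu^2-n^2)$. For $n\in\{1,1/q\}$ the inverse matrix is $\cO(k^{-2})$, except when $n=k=1$, where it is $\cO(q)$. By Parseval's identity and the Cauchy--Schwarz inequality, as operators from $C^0$ to $C^1$,
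\[
\|\cL_1^{-1}\|\le Cq,\qquad \|(q^2\cL_{1/q})^{-1}\|\le C.
\]

On the set $\|a\|_{C^1}\le\dt$, $\|b\|_{C^1}\le\eps^2$ we have $f_1=\cO(\dt\eps^6)$. We also have $f_2=\cO(\eps^4)$, because the terms linear in $\xi$ cancel. The Lipschitz constants of $f_1$ and $f_2$ in $(a,b)$ are $\cO(\dt)$ and $\cO(\eps^2)$. Hence
\[
(a,b)\mapsto\big(\cL_1^{-1}f_1,\ (q^2\cL_{1/q})^{-1}f_2\big)
\]
is a contraction of this set into itself. Its fixed point is the desired solution.
\end{proof}

\section{Oscillatory orbits in the RP4BP}\label{s3}

\subsection{Setup of the RP4BP and the pericenter section}\label{s3s1}
Put the primaries on the orbit of Theorem \ref{periodic}. Take $\eps^{-2}$ as the unit of length and $q$ as the unit of time. This preserves the form of \eqref{4bp} and makes $V$ $2\pi$-periodic in $t$. By \eqref{positions}, in these units
\begin{equation}\label{primaries}
\begin{gathered}
x_P=e^{it}+\cO(\eps^2),\qquad \dot x_P/q=\cO(\eps^2),\\
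x_j=\cO(\eps^2),\qquad \dot x_j/q-ix_j=\cO(\dt)\qquad(j=S,J).
\end{gathered}
\end{equation}
Fix $\lb>\sqrt2$ and $r_0\in(1,\lb^2/2)$. The value of $\lb$ is given by Lemma \ref{potential} below, which involves neither $q$ nor $\dt$. We only consider the region $|x|\ge r_0$, which contains no primary. Write
\[
x=re^{i\psi},\qquad p=\dot r,\qquad g=r^2\dot\psi,\qquad \cJ=g-H/q .
\]
We call $\cJ$ the {\it Jacobi function}. Recall that $\dot g=\partial_\psi V$ and $\dot H=-\partial_tV$.

Let $F_j=F(x-x_j)-F(x)=\cO(|x_j|r^{-3})$. Then $\nabla V=-(1+\dt)F(x)-\sum m_jF_j$. Since $\sum m_jx_j=0$, we also have
\[
\partial_\psi V=-\sum m_jF_j\cdot ix_j,\qquad \partial_tV=\sum m_jF_j\cdot\dot x_j .
\]
Thus \eqref{primaries} gives $r^2\partial_rV=-1+\cO(\eps)$ and $\partial_\psi V,\ \partial_tV=\cO(\eps r^{-3})$, as well as
\begin{equation}\label{Jdot}
\dot\cJ=\sum m_jF_j\cdot(\dot x_j/q-ix_j)=-\dt\big[\partial_tU(x,t)+\cO(\eps^2r^{-3})\big],
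\end{equation}
where
\[
U(x,t)=\frac1{|x-e^{it}|}-\frac1{|x|}-F(x)\cdot e^{it},\qquad U,\ \partial_tU=\cO(r^{-3}).
\]

Define the {\it pericenter section} of the extended phase space by
\[
\Sigma=\big\{p=0,\ \ |\cJ-\lb|\le\sqrt\eps,\ \ |H|\le\sqrt\eps,\ \ r_0\le r\le2\lb^2/3\big\}.
\]
Below, $o(1)$ denotes a quantity which tends to $0$ as $q\to\infty$, uniformly in $\dt$ and in the point of $\Sigma$. We use $(t,\psi,\cJ,H)$, with $t,\psi\in\R$, as coordinates on $\Sigma$. Indeed, they determine $g$, and then the equation $g^2/2r^2-V=H$ determines $r=\lb^2/2+o(1)$, since its left side is $C^1$-close in $r$ to $\lb^2/2r^2-1/r$.

Follow an orbit from a point of $\Sigma$ with time $t_0$ and angle $\psi_0$. Put $u=1/r$ and take $\alpha=\psi-\psi_0$ as the independent variable. While $r\ge r_0$ and $g\ge1$,
\begin{equation}\label{binet}
\begin{gathered}
u'=-p/g,\qquad p'=gu-1/g+\cO(\eps),\qquad g'=\cO(\eps),\\
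t'=1/(gu^2),\qquad H'=\cO(\eps u),\qquad \cJ'=\cO(\dt u).
\end{gathered}
\end{equation}
Apply Gronwall's inequality to the first line. For $|\alpha|\le3\pi$, and as long as $u>0$, it gives
\begin{equation}\label{kepler}
(u,\ p,\ p',\ g)=\Big(\frac{1+\cos\alpha}{\lb^2},\ \frac{\sin\alpha}\lb,\ \frac{\cos\alpha}\lb,\ \lb\Big)+o(1).
\end{equation}
In particular, the conditions $r\ge r_0$ and $g\ge1$ persist.

By \eqref{kepler}, either $p$ has a simple zero near $\alpha=\pi$ while $u$ is still positive, or $u$ decreases to $0$ first. In the latter case $t\to\infty$ and $p$ has a limit, because $p$ and $p'$ are bounded. So each point of $\Sigma$ is of exactly one of three types.
\begin{itemize}
\item {\it Returning}: $r$ increases to a nondegenerate maximum, the {\it apocenter}, at $\alpha=\pi+o(1)$. It then decreases to a nondegenerate minimum $\lb^2/2+o(1)$, the {\it next pericenter}, at $\alpha=2\pi+o(1)$.
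\item {\it Parabolic}: $r$ increases to infinity and $p\to0$.
\item {\it Hyperbolic}: $r$ increases to infinity and $p$ has a positive limit.
\end{itemize}
We denote by $\cP$ the map which sends a returning point to its next pericenter.

\begin{lem}\label{types}
\begin{enumerate}
\item The returning points and the hyperbolic points form open subsets of $\Sigma$. The apocenter and the next pericenter depend continuously on the returning point. At $\dt=0$ these statements hold jointly in the point and in $\dt$.
\item If returning points converge to a point which is not returning, then the radii of their apocenters and the times of their next pericenters tend to $+\infty$.
\item Points with $H=-\sqrt\eps$ are returning, and points with $H=\sqrt\eps$ are hyperbolic. Along the forward orbit of a parabolic point, $rH=\cO(\eps)$.
\end{enumerate}
\end{lem}

\begin{proof}
On bounded time intervals, solutions depend continuously on the initial point. They are also continuous in $\dt$ at $\dt=0$, since $\|a\|_{C^1}\le\dt$ and $m_P=\dt$. As the zeros of $p$ are simple, this proves (1) for returning points. It also proves (2), because the limit orbit has $r\to\infty$ and $p$ is bounded.

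Since $\dot p\ge\partial_rV\ge-2/r^2$, the function $p^2-4/r$ does not decrease while $p>0$. Hence a point is hyperbolic if and only if its orbit reaches $p>2/\sqrt r$ before any apocenter. This is an open condition.

For (3), note that $H$ changes by $\cO(\eps)$ in \eqref{binet}. It is negative at an apocenter, where $p=0$ and $u=o(1)$, and it tends to $\lim p^2/2$ if the orbit escapes. This gives the first assertion. On a parabolic orbit $u$ decreases and $H\to0$, so $H'=\cO(\eps u)$ integrates to $H=\cO(\eps u)$.
\end{proof}

By Theorem \ref{periodic}, the reflection $x(t)\mapsto\overline{x(-t)}$ preserves \eqref{4bp}. It acts on $\Sigma$ by
\begin{equation}\label{reversor}
(t,\psi,\cJ,H)\mapsto(-t,-\psi,\cJ,H).
\end{equation}
So the three types and Lemma \ref{types} have counterparts in backward time.

\subsection{The case $\dt=0$: the phase of the binary}\label{s3s2}

\begin{prop}\label{split}
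Let $\dt=0$. There is a $2\pi$-periodic function $h$ such that a point $(t,\psi,\lb,H)\in\Sigma$ is returning, parabolic or hyperbolic according as $H$ is less than, equal to or greater than $h(qt-\psi)$. The function $h$ is not even.
\end{prop}

\begin{proof}
In this proof we go back to the original units. The phase $qt-\psi$ becomes $\phi=t-\psi$, and the invariant level $\cJ=\lb$ becomes $g=G+H$, where $G=\lb/\eps$ is large.

\smallskip
{\it Step 1. The equations with $\phi$ as time.}
We have $V=1/r+W(r,\phi)$, where, in terms of Legendre polynomials,
\[
W=\sum_{k\ge2}\big(\mu(1-\mu)^k+(1-\mu)(-\mu)^k\big)\frac{P_k(\cos\phi)}{r^{k+1}}.
\]
The variable $\phi$ will always be real. For complex $r$ with $|r|\ge2$, the function $W$ is holomorphic in $r$, and
\[
W,\ r\partial_rW=\cO(|r|^{-3}),\qquad -\partial_\phi W=\frac{\beta\sin2\phi}{r^3}+\cO(|r|^{-4}),\qquad \beta=\tfrac32\mu(1-\mu)>0.
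\]
With $y=rp$, the equations of motion are
\[
\dot y=2H+\frac1r+2W+r\partial_rW,\qquad \dot H=-\partial_\phi W,\qquad \dot\phi=1-\frac{G+H}{r^2},
\]
and the definition of $H$ reads
\begin{equation}\label{energy}
r+r^2(H+W)=\rho+GH+\tfrac12H^2,\qquad \rho:=\tfrac12(y^2+G^2).
\end{equation}
Let $\rho$ and $H$ be complex, with $|\rho H|$ and $G/|\rho|^2$ below a small constant, and put $\chi=|\rho H|+|\rho|^{-1}$. On the disc $|r/\rho-1|\le1/2$, equation \eqref{energy} has the form $r/\rho=1+\cO(\chi)$. By Rouch\'e's theorem it has exactly one root there, and this root is holomorphic in $(\rho,H)$.

Replace $y$ by $s=\frac12(G^2y+\frac13y^3)$, which is the time along the Kepler parabola. Since $\dot s=\rho\dot y$, we obtain
\begin{equation}\label{reduced}
\frac{ds}{d\phi}=\frac{1+\cO(\chi)}{1-G/\rho^2}=:1+A,\qquad
\frac{dH}{d\phi}=\frac{\beta\sin2\phi+\cO(\chi)}{\rho^3(1-G/\rho^2)}=:B.
\end{equation}
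To express $\rho$ in terms of $s$, use the parametrization
\begin{equation}\label{param}
s=\frac{G^3}3\sinh w,\qquad y=2G\sinh\frac w3,\qquad \rho=\frac{G^2\cosh w}{2\cosh(w/3)},\qquad |\im w|<\frac\pi2 .
\end{equation}
It shows that $\rho$ is an even holomorphic function of $s$ on the slit plane
\[
\Omega=\CC\setminus\{\re s=0,\ |\im s|\ge G^3/3\}.
\]
Let $d$ be the distance from $s$ to $\{\pm iG^3/3\}$. Then $|\cosh w|^2=|1+9s^2/G^6|\asymp d(d+G^3)/G^6$ and $|\cosh(w/3)|\asymp(1+d/G^3)^{1/3}$. Therefore
\begin{equation}\label{size}
|\rho|\asymp R(d):=(Gd)^{1/2}(1+d/G^3)^{1/6}.
\end{equation}

\smallskip
{\it Step 2. Complex parabolic orbits.}
Let $\kappa$ be a large constant and $G\ge\kappa^3$. In this step the constants $C$ do not depend on $\kappa$. Take $\phi_0\in\R$ and $s_0$ in the rectangle
\[
\cD=\{|\re s_0|<1,\ \ |\im s_0|<G^3/3-\kappa/2\}.
\]
Write $\phi=\phi_0+\tau$, $s=s_0+\tau+v(\tau)$ and $D=G^3/3-|\im s_0|+|\tau|$. We solve
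\begin{equation}\label{fixed}
v(\tau)=\int_0^\tau A,\qquad H(\tau)=-\int_\tau^\infty B\qquad(\tau\ge0)
\end{equation}
in the space of continuous pairs $(v,H)$ with the norm
\[
\sup_{\tau\ge0}\ \max\big\{4|v|/D,\ \kappa R(D)|H|\big\}.
\]

The distance from $s_0+\tau$ to the slits lies between $D/2$ and $2D$. So on the unit ball we have $s\in\Omega$ and $d\asymp D$. By \eqref{size}, both $\chi$ and $G/|\rho|^2$ are then at most $C/\kappa$. Hence
\begin{equation}\label{AB}
|A|\le\frac C\kappa,\qquad |B|\le\frac C{R(D)^3},\qquad \int_\tau^\infty|B|\le\frac{CD}{R(D)^3}\le\frac C{G\,R(D)},
\end{equation}
where we used that $R(D)^2/D$ is increasing and at least $G$. Thus the right side of \eqref{fixed} has norm at most $C/\kappa$. By Cauchy's estimates for $A$ and $B$, its Lipschitz constant on the ball of radius $1/2$ is also at most $C/\kappa$.

We now fix $\kappa$ large. Then \eqref{fixed} has a unique solution in the ball of radius $1/2$, and by \eqref{AB} it satisfies
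\begin{equation}\label{small}
|\rho H|\le C/G\le\kappa^{-2}.
\end{equation}
Call its initial energy $h^+(s_0,\phi_0)$. The successive approximations starting from $0$ are holomorphic in $s_0\in\cD$ and real for real $s_0$, so the same is true of the solution and of $h^+$. We also have the following uniqueness property.
\begin{itemize}
\item[$(*)$] If a real solution of \eqref{reduced} starts at $(s_0,\phi_0)$, $|s_0|<1$, and satisfies $|\rho H|\le\kappa^{-2}$ for all $\tau\ge0$, then its initial energy is $h^+(s_0,\phi_0)$.
\end{itemize}
Indeed, $\rho\ge G^2/2$ for real $s$, so $|A|\le C/\kappa$ and $|v|\le D/8$. By \eqref{size} the solution lies in the ball of radius $1/2$. In particular $H\to0$, so it solves \eqref{fixed}.

The symmetry $(s,H,\phi)\mapsto(-s,H,-\phi)$ of \eqref{reduced} gives solutions on $\tau\le0$ with the same properties. Their initial energy is $h^-(s_0,\phi_0)=h^+(-s_0,-\phi_0)$.

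\smallskip
{\it Step 3. The function $h$.}
The product $rH$ does not depend on the units. So along the forward orbit of a parabolic point with $\cJ=\lb$ we have $rH=\cO(\eps)$ by Lemma \ref{types}(3), and $r\ge G^2/3$ by \eqref{kepler}. Then \eqref{energy} gives $\rho/r=1+\cO(\eps)$. The orbit therefore solves \eqref{reduced}, and $(*)$ applies with $s_0=0$. In the coordinates of $\Sigma$ this says $H=h(qt-\psi)$, where
\[
h(\phi):=\eps^{-2}h^+(0,\phi).
\]
Now fix $t,\psi$ and $\cJ=\lb$, and let $H$ run through $[-\sqrt\eps,\sqrt\eps]$. The lower end of this segment is returning, the upper end is hyperbolic, and both types are open. The only possible parabolic point is $H=h(qt-\psi)$. The first claim of the proposition follows by connectedness.

\smallskip
{\it Step 4. If $h$ is even, then $h^+=h^-$ on $\cD\times\R$.}
The hypothesis means that $h^+(0,\cdot)=h^-(0,\cdot)$. Take $s_0\in(-1,0)$ and any $\phi_0$. The forward solution of Step 2 crosses $s=0$, and by $(*)$ it does so with the energy $h^+=h^-$. Before the crossing it therefore agrees with a backward solution of Step 2, so it satisfies \eqref{small} in the whole past. The backward version of $(*)$ gives $h^+(s_0,\phi_0)=h^-(s_0,\phi_0)$. By analytic continuation this holds for all $s_0\in\cD$.

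\smallskip
{\it Step 5. The functions $h^\pm$ differ at $s_0=i(G^3/3-\kappa)$.}
We let $G\to\infty$ with $\kappa$ and $\phi_0$ fixed. Use the forward solution for $\tau\ge0$ and the backward one for $\tau\le0$, and put
\[
z(\tau)=2i(s-iG^3/3)=2\kappa+2i(\tau+v).
\]
The functions $z$ are uniformly Lipschitz. Their values lie in the discs
\begin{equation}\label{discs}
|z-2\kappa-2i\tau|\le(\kappa+|\tau|)/2,
\end{equation}
which avoid $(-\infty,1]$. For $z$ in a compact subset of $\CC\setminus(-\infty,0]$ we have, in \eqref{param}, $G^3\cosh^2w\to3z$, $\re\cosh w>0$ and $w\to i\pi/2$. Hence $\rho/\sqrt G\to\sqrt z$, with the principal branch. Also $\chi\to0$ by \eqref{small}.

By \eqref{reduced} and the Arzel\`a--Ascoli theorem, $z$ converges locally uniformly to the solution of
\[
\frac{dZ}{d\tau}=\frac{2i}{1-1/Z},\qquad Z(0)=2\kappa .
\]
This solution does not depend on $\phi_0$, and integration gives
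\begin{equation}\label{curve}
e^{2i\tau}=2\kappa e^{-2\kappa}\,e^Z/Z .
\end{equation}
By \eqref{AB}, $G^{3/2}|B|\le C(\kappa+|\tau|)^{-3/2}$. Dominated convergence yields
\[
G^{3/2}(h^--h^+)(s_0,\phi_0)=\int_\R G^{3/2}B\,d\tau\ \longrightarrow\ M(\phi_0):=\frac\beta{2i}\int\sin2(\phi_0+\tau)\,Z^{-3/2}\,dZ,
\]
where the last integral is along the curve $Z(\tau)$, $\tau\in\R$. By \eqref{curve},
\[
M(\pi/4)+iM(0)=-i\beta\kappa e^{-2\kappa}\int e^ZZ^{-5/2}\,dZ .
\]

Join the points $Z(\pm T)$ to $-\infty$ by horizontal rays. By \eqref{discs} and \eqref{curve}, $\pm\im Z(\pm T)\asymp T$ and $|e^{Z(\pm T)}|\asymp T$ as $T\to\infty$, with $\kappa$ fixed. So the rays contribute $\cO(T^{-3/2})$. Together with the arc $|\tau|\le T$, they form a contour which goes once around $(-\infty,0]$ counterclockwise. On such a contour, Hankel's formula \cite[\S12.22]{WW} states that $\int e^ZZ^{-5/2}dZ=2\pi i/\Gamma(5/2)\ne0$.

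Thus $M(0)$ and $M(\pi/4)$ are not both zero. For all large $G$ we get $h^+\not\equiv h^-$, and by Step 4 the function $h$ is not even.
\end{proof}

From now on we use the units of Section \ref{s3s1} again. The following consequence is all that we need for $\dt>0$.

\begin{cor}\label{fast}
For each large $q$ there are $\phi_*\in\R$ and $\eta\in(0,\eps^6]$ with the following property. Let $\dt\le\eta$, and consider a point of $\Sigma$ with $|\cJ-\lb|\le\eta$ which is backward returning, with previous apocenter at radius at least $1/\eta$. This point is hyperbolic if $qt-\psi\equiv\phi_*$, and returning if $qt-\psi\equiv-\phi_*$ $\pmod{2\pi}$.
\end{cor}

\begin{proof}
Choose $\phi_*$ with $h(-\phi_*)>h(\phi_*)$. Suppose that there are counterexamples along a sequence $\eta\to0$. After reducing $t$ and $\psi$ modulo $2\pi$, a subsequence converges to a point with $\dt=0$, $\cJ=\lb$ and $qt-\psi\equiv\pm\phi_*$.

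By Lemma \ref{types}(1), the limit is neither backward hyperbolic nor backward returning. So it is backward parabolic, and \eqref{reversor} gives $H=h(\mp\phi_*)$. By Proposition \ref{split} it is hyperbolic for the upper sign and returning for the lower sign. By Lemma \ref{types}(1) the same holds for all late terms of the subsequence, a contradiction.
\end{proof}

\subsection{The Jacobi function of the RP4BP: the phase of the Planet}\label{s3s3}
Let $x_\lb(t)$ be the Kepler parabola with angular momentum $\lb$ and pericenter $x_\lb(0)=\lb^2/2$. Since $|x_\lb(t)|$ grows like $|t|^{2/3}$, the Melnikov potential
\[
L(\theta)=\int_\R U(x_\lb(t),t+\theta)\,dt
\]
is a $2\pi$-periodic $C^1$ function.

\begin{lem}\label{potential}
If $\lb>\sqrt2$ is close enough to $\sqrt2$, then $L$ is not constant.
\end{lem}

\begin{proof}
Let $\lb\downarrow\sqrt2$. The limiting parabola meets the unit circle only at $t=0$, at the point $1$. Hence $L(\pi)$ stays bounded, and
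\[
L(0)=\int_{-1}^1\frac{dt}{|x_\lb(t)-e^{it}|}+\cO(1).
\]
Since $|x_\lb(t)-e^{it}|\le\lb^2/2-1+C|t|$ for $|t|\le1$, we have $L(0)\to+\infty$.
\end{proof}

This fixes $\lb$. As $L'$ takes both signs, there are $\theta_+,\theta_-\in\R$ and $\ell>0$, independent of $q$ and $\dt$, such that $\pm L'<0$ on $[\theta_\pm-2\ell,\theta_\pm+2\ell]$.

\begin{lem}\label{slow}
Let a point of $\Sigma$, with time $t_0$ and angle $\psi_0$, be returning in both directions of time. Let $\Delta\cJ$ be the increment of $\cJ$ from the previous apocenter to the following one. If $t_0-\psi_0$ is within $2\ell$ of $\theta_\pm+2\pi\Z$, then $\pm\Delta\cJ\ge0$.
\end{lem}

\begin{proof}
By \eqref{Jdot},
\[
\Delta\cJ=-\dt\int_{-\pi+o(1)}^{\pi+o(1)}\Big(\frac{r^2}g\,\partial_tU(x,t)+\cO(\eps^2)\Big)\,d\alpha,
\]
and the integrand is uniformly bounded. Regard $e^{-i\psi_0}x$ and $t-t_0$ as functions of $\alpha$. By \eqref{binet} and \eqref{kepler}, on each compact subset of $(-\pi,\pi)$ they differ by $o(1)$ from the position and the time along $x_\lb$. Since $U(x,t)=U(e^{-i\psi_0}x,t-\psi_0)$, we get
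\[
\Delta\cJ=-\dt\big(L'(t_0-\psi_0)+o(1)\big),
\]
which has the stated sign for large $q$.
\end{proof}

\subsection{Nested intervals of orbits in the RP4BP}\label{s3s4}
Fix a large $q$, with $(q-1)\ell\ge\pi$ in particular, and take $\phi_*$ and $\eta$ from Corollary \ref{fast}. By \eqref{binet} there is $\dt_0\in(0,\eta]$ such that, for $\dt\le\dt_0$, the function $\cJ$ varies by at most $\eta/10$ on the part $|\alpha|\le3\pi$ of any orbit through $\Sigma$. Fix $\dt\in[0,\dt_0]$.

A continuous path $\gamma:I\to\Sigma$, defined on a compact interval, is called {\it good} if
\begin{itemize}
\item[(a)] it contains a returning point and a hyperbolic point;
\item[(b)] $|\cJ-\lb|\le\eta/2$ at the apocenter which follows each of its returning points.
\end{itemize}

\begin{prop}\label{step}
Let $\gamma:I\to\Sigma$ be good and let $n\ge1$. There is a compact interval $I'\subset I$ such that all points of $\gamma(I')$ are returning, their apocenters have radius at least $n$, and $\cP\circ\gamma|_{I'}$ is a good path.
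\end{prop}

\begin{proof}
By (a) and Lemma \ref{types}(1), some interval of returning parameters has an endpoint $\sigma_*$ which is not returning. Let $\psi_*$ and $\cJ_*$ be the angle and the Jacobi function at $\gamma(\sigma_*)$. We only consider parameters $\sigma$ in this interval and close to $\sigma_*$.

By Lemma \ref{types}(2), the apocenter of $\gamma(\sigma)$ has radius at least $\max\{n,1/\eta\}$. So $H=\cO(\eta)$ there, and $H=\cO(\eps)$ at the next pericenter. By (b) and the choice of $\dt_0$, we also have $|\cJ-\lb|\le\eta$ at the next pericenter. Thus $\cP(\gamma(\sigma))$ lies in $\Sigma$ and satisfies the hypotheses of Corollary \ref{fast}. Let $t_1(\sigma)$ and $\psi_1(\sigma)$ be its time and angle, and let $\cJ_1(\sigma)$ be the value of $\cJ$ at the apocenter just before it. For $\sigma$ close to $\sigma_*$,
\begin{equation}\label{close}
|\psi_1-\psi_*-2\pi|\le\ell,\qquad |\cJ_1-\cJ_*|\le\eta/5 .
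\end{equation}

Suppose that $\cJ_*\le\lb$. The function $t_1$ is continuous and tends to $+\infty$ as $\sigma\to\sigma_*$. So for a large integer $k$ there is a compact interval $I'$, close to $\sigma_*$, with
\[
t_1(I')=\psi_*+\theta_++2\pi k+[-\ell,\ell].
\]
On $I'$ the fast phase $qt_1-\psi_1$ varies by at least $2(q-1)\ell\ge2\pi$. It therefore takes both values $\pm\phi_*$ modulo $2\pi$, and Corollary \ref{fast} gives (a) for the new path.

By \eqref{close}, the slow phase $t_1-\psi_1$ stays within $2\ell$ of $\theta_++2\pi\Z$ on $I'$. Suppose that $\cP(\gamma(\sigma))$ is returning, and let $\cJ_2$ be the value of $\cJ$ at the apocenter which follows it. Property (b) of $\gamma$, Lemma \ref{slow} and \eqref{close} give
\[
\lb-\frac\eta2\le\cJ_1\le\cJ_2\le\cJ_1+\frac\eta{10}\le\cJ_*+\frac{3\eta}{10}\le\lb+\frac\eta2 .
\]
This is (b) for the new path. If $\cJ_*>\lb$, use $\theta_-$ in place of $\theta_+$. Then $\lb+\eta/2\ge\cJ_1\ge\cJ_2\ge\cJ_*-3\eta/10\ge\lb-\eta/2$.
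\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first item follows from Theorem \ref{periodic}. For the second, consider the path
\[
\gamma(\sigma)=(0,0,\lb,\sigma)\in\Sigma,\qquad \sigma\in I_0=[-\sqrt\eps,\sqrt\eps].
\]
It is good by Lemma \ref{types}(3) and the choice of $\dt_0$. Proposition \ref{step} gives compact intervals $I_0\supset I_1\supset\cdots$ such that $\cP^n\circ\gamma|_{I_n}$ is good and, for $\sigma\in I_n$, the $n$-th apocenter has radius at least $n$.

Take $\sigma\in\bigcap_nI_n$ and let $x(t)$ be the orbit of $\gamma(\sigma)$. It stays in $r\ge r_0$, so it has no collisions. It has infinitely many pericenters with $r\le2\lb^2/3$, separated by apocenters whose radii tend to infinity. Since $\dot r$ is bounded, their times tend to $+\infty$. Hence $x$ is oscillatory as $t\to+\infty$.

Finally, $\gamma(\sigma)$ is fixed by \eqref{reversor}. So $x(-t)=\overline{x(t)}$, and $x$ is also oscillatory as $t\to-\infty$.
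\end{proof}

\end{document}
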